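# Polarized photons from divalent lanthanoid ions in crystals: sum rules and background separation for neutrino mass spectroscopy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Macro-coherent de-excitation of ions in a crystal can produce a photon together with a neutrino pair. The photon angular distribution has been proposed as a probe of the neutrino masses and of their Majorana or Dirac nature. Existing schemes fit threshold shapes and suppress amplified quantum electrodynamic (QED) backgrounds one process at a time.

We show that the two linear polarizations of the photon obey an exact relation for Dirac neutrinos, whatever the masses and mixing. Majorana neutrinos violate it. Two sum rules give $\sum m_i^2$ and $m_{\beta\beta}^2-m_\beta^2+\frac14\sum m_i^2$ without resolving any threshold.

We also prove that, in a large transparent crystal, backgrounds with any number of extra photons and acoustic phonons are analytic across the signal region and an adjacent signal-free band of angles. Explicit linear filters remove their mean contribution without knowledge of their strength. The results apply to the $^5$D$_0\to{}^7$F$_0$ transition of Sm$^{2+}$ in SrF$_2$. They do not solve the problems of small rate and background shot noise.

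**Keywords** Neutrino mass, Majorana fermion, photon polarization, sum rule, amplified QED background, Sm$^{2+}$

## 1 Introduction

Oscillation experiments fix the neutrino mixing angles and squared mass differences [1]. They leave open the overall mass scale and the Majorana or Dirac nature of the masses. Neutrino mass spectroscopy addresses both questions through atomic transitions that emit a photon and a neutrino pair, amplified by macroscopic coherence [2, 3, 4]. In the Raman stimulated version (RANP) [5], the pair thresholds appear in the photon angular distribution.

Hara, Sasao and Yoshimura [6] proposed Sm$^{2+}$ at the O$_h$ sites of SrF$_2$ as a target. They removed the amplified background with one extra photon (McQ3) by restricting the trigger direction. For two extra photons (McQ4) they relied on selection rules and an order-of-magnitude estimate.

A sequel on Er$^{3+}$ [7] found McQ4 at an inversion center to be about $10^{22}$ times the signal. It therefore adopted a Bragg fiber [8, 9], which suppresses photon pairs of small total momentum, up to pair masses of about 25 meV in that design. Another route is parity-odd magnetization [10], which has no mean QED contribution but rests on a small interference term. In these works, as in the statistical studies [11], neutrino properties are inferred by comparison with curves computed for assumed masses.

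The present work strengthens both parts of the result of [6]. For the extraction of neutrino properties, we replace curve fitting by a parameter-free Majorana/Dirac test and two sum rules. For the backgrounds, we replace estimates of the lowest processes by a separation valid for any number of extra quanta. It needs no fiber and uses the leading, parity-even rate. Unlike a fiber, it removes the mean of the background rather than the events themselves.

The tensor structure of pair emission and its polarization average are known [4, 12, 13], and refraction was included in the phase matching of [10]. Our sum rules resemble the quark mass terms in the spectral sum rules of hadron physics [14]. To our knowledge the polarization identity, the neutrino sum rules and the background separation are new.

We assume zero temperature, standard left-handed weak currents, and the leading coupling of the pair to the electron spin.

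Section 2 defines the observables, and Section 3 derives the identity and the sum rules. Section 4 treats backgrounds, Section 5 applies the results to Sm$^{2+}$, and Section 6 summarizes. Units are $\hbar=c=1$.

## 2 Neutrino pair emission with a polarized photon: A formulation

Lasers prepare a coherence $\rho\,e^{i\vec K\cdot\vec x}$ between the ground state $|g\rangle$ and an excited state $|p\rangle$. In the notation of [6], $\vec K=\vec p_{eg}+\vec k_0$. The ions have density $n$ in a volume $V$.

We detect a photon of energy $\omega$ and wave number $k=n_r\omega$, where $n_r$ is the refractive index. Inside the crystal it makes an angle $\theta$ with $\vec K$. By macro-coherence [3], the undetected particles carry

$$
E=\epsilon_{pg}-\omega,\qquad \vec P=\vec K-\vec k,\qquad
s\equiv E^2-\vec P^{\,2}=E^2-K^2-k^2+2Kk\cos\theta . \tag{1}
$$

At fixed $\omega$, an angular scan is therefore a scan of $s$. All values of $s$ used below are assumed to be reached with $0<\theta<\pi$.

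The weak and magnetic dipole vertices are

$$
H_W=\sqrt2\,G_F\,\vec S\cdot\vec{\cal N},\qquad H_\gamma=\mu_B(\vec L+2\vec S)\cdot\vec{\cal B},
$$

$$
{\cal N}^\mu=\sum_{ij}b_{ij}\,\bar\nu_i\gamma^\mu(1-\gamma_5)\nu_j,\qquad b_{ij}=U_{ei}^*U_{ej}-\tfrac12\delta_{ij}. \tag{2}
$$

We take both $|p\rangle$ and $|g\rangle$ to be A$_{1g}$ singlets. Each electronic operator in eq.(2) belongs to T$_{1g}$, and the only invariant of two such triplets is their scalar product. The second-order amplitude is thus $\sqrt2G_F\mu_B\chi\,\vec{\cal N}\cdot\vec{\cal B}$, with

$$
\chi=\sum_q\left[\frac{\langle g|S_z|q\rangle\langle q|L_z+2S_z|p\rangle}{E-\epsilon_{qg}}+\frac{\langle g|L_z+2S_z|q\rangle\langle q|S_z|p\rangle}{\omega-\epsilon_{qg}}\right]. \tag{3}
$$

Unlike [6], we keep $\omega$ away from fluorescence lines. On such a line $|q\rangle$ is really populated, and the photon yield integrated over the line does not depend on how $|q\rangle$ later decays.

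Let $d\Phi_2$ be the invariant two-body phase space, and define

$$
W^{\mu\nu}=\pi\int d\Phi_2\sum_{ij,\ \rm spins}{\cal N}^\mu{\cal N}^{\nu*}=B(s)P^\mu P^\nu-A(s)g^{\mu\nu}. \tag{4}
$$

The photon mode density times its squared magnetic field is $n_r^3\omega^3d\omega\,d\Omega/16\pi^3$. For a photon whose magnetic field lies along the unit vector $\vec u$, the golden rule gives

$$
\frac{d^2\Gamma}{d\omega\,d\Omega}=\Gamma_0\left[A+(\vec u\cdot\vec P)^2B\right],\qquad
\Gamma_0=\frac{G_F^2\mu_B^2|\chi|^2n_r^3\omega^3}{8\pi^4}\,n^2V|\rho|^2 . \tag{5}
$$

Let $I_\perp$ and $I_\parallel$ be the rates with $\vec u$ perpendicular and parallel to the plane of $\vec K$ and $\vec k$, averaged over the azimuth about $\vec K$. In these two cases $|\vec u\cdot\vec P|$ equals $0$ and $K\sin\theta$. Hence

$$
A=\frac{I_\perp}{\Gamma_0},\qquad B=\frac{I_\parallel-I_\perp}{\Gamma_0K^2\sin^2\theta}. \tag{6}
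$$

Our two observables are

$$
X(s)=sB(s)-\int_0^sB\,ds',\qquad
Y(s)=\frac12\Big(sB(s)+\int_0^sB\,ds'\Big)-A(s). \tag{7}
$$

Both are linear in the measured rates and involve no neutrino parameter. We use the same definitions when backgrounds are present.

## 3 Neutrino pair emission rate and sum rules

For a Majorana pair, the amplitude $b_{ij}\bar u_i\gamma^\mu(1-\gamma_5)v_j$ is accompanied by the exchange term $-b_{ij}^*\bar u_i\gamma^\mu(1+\gamma_5)v_j$. The sum over ordered pairs then carries a factor $1/2$ [2]. The symmetric part of the spin sum is

$$
8\left[|b_{ij}|^2\left(p_1^\mu p_2^\nu+p_2^\mu p_1^\nu-g^{\mu\nu}p_1\!\cdot p_2\right)+\delta_M\,\Re(b_{ij}^2)\,m_im_j\,g^{\mu\nu}\right], \tag{8}
$$

with $\delta_M=1$ for Majorana and $0$ for Dirac neutrinos. The antisymmetric part integrates to zero.

Write

$$
\sigma=m_i^2+m_j^2,\qquad \Delta=m_i^2-m_j^2,\qquad
\beta_{ij}=\Big(1-\frac{2\sigma}{s}+\frac{\Delta^2}{s^2}\Big)^{1/2},
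$$

and set $\beta_{ij}=0$ below the threshold $s_{ij}=(m_i+m_j)^2$. Then $\int d\Phi_2=\beta_{ij}/8\pi$. In the pair rest frame,

$$
\vec p_1^{\,2}=\frac{s\beta_{ij}^2}{4},\qquad p_1\!\cdot p_2=\frac{s-\sigma}{2},\qquad E_1E_2=\frac{s^2-\Delta^2}{4s}.
$$

In that frame $W^{ab}=A\delta^{ab}$ and $W^{00}=sB-A$. Averaging eq.(8) over directions gives

$$
A=\sum_{ij}\beta_{ij}\left[|b_{ij}|^2\Big(\frac s3-\frac\sigma6-\frac{\Delta^2}{6s}\Big)-\delta_M\Re(b_{ij}^2)m_im_j\right], \tag{9}
$$

$$
sB-A=\sum_{ij}\beta_{ij}\left[\frac{|b_{ij}|^2}{2}\Big(\sigma-\frac{\Delta^2}{s}\Big)+\delta_M\Re(b_{ij}^2)m_im_j\right]. \tag{10}
$$

Their sum yields

$$
B=\frac13\sum_{ij}|b_{ij}|^2\beta_{ij}\Big(1+\frac\sigma s-\frac{2\Delta^2}{s^2}\Big). \tag{11}
$$

As a check, $A+\vec P^{\,2}B/3$ reproduces the unpolarized spectrum of [4], and $A$ reproduces the $\vec P=0$ spectrum of [9]. The scalar function used in [6] differs from both, and we do not use it.

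The functions $A$ and $B$ are related. Since $s\beta_{ij}^3=(s^2-2\sigma s+\Delta^2)^{3/2}/s^2$,

$$
\frac{d}{ds}\big(s\beta_{ij}^3\big)=\beta_{ij}\,\frac{3s(s-\sigma)-2(s^2-2\sigma s+\Delta^2)}{s^2}
=\beta_{ij}\Big(1+\frac\sigma s-\frac{2\Delta^2}{s^2}\Big).
$$

The quantity $s\beta_{ij}^3$ vanishes at threshold, so $\int_0^sB\,ds'=\frac13\sum|b_{ij}|^2s\beta_{ij}^3$. Insert this in eq.(7) and use $Y=(sB-A)-X/2$. The result is

$$
X(s)=\sum_{ij}|b_{ij}|^2\beta_{ij}\Big(\sigma-\frac{\Delta^2}{s}\Big), \tag{12}
$$

$$
\boxed{\;Y(s)=\delta_M\sum_{ij}\Re(b_{ij}^2)\,m_im_j\,\beta_{ij}\;} \tag{13}
$$

Thus $X$ is independent of the mass type, and **$Y$ vanishes at every angle for Dirac neutrinos**. This holds for any masses, any hermitian matrix $b$ and any number of mass eigenstates. Testing it does not require $\Gamma_0$.

Conversely, let $m_h$ be the heaviest of the three masses. At $s=4m_h^2$ only the $(hh)$ term of eq.(13) is singular. Its coefficient $(|U_{eh}|^2-\frac12)^2m_h^2$ is nonzero for both mass orderings [1]. Therefore $Y$ vanishes identically if and only if the neutrinos are Dirac particles.

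We next consider $s$ above all thresholds. The matrix $U_{ei}^*U_{ej}$ is a projector, so the square of the matrix $b$ is $1/4$ and $\sum_j|b_{ij}|^2=1/4$. Letting $\beta_{ij}\to1$ gives $B\to1/4$ and the sum rules

$$
\boxed{\;X_\infty=\frac12\sum_im_i^2,\qquad
Y_\infty=\delta_M\Big(m_{\beta\beta}^2-m_\beta^2+\frac14\sum_im_i^2\Big)\;} \tag{14}
$$

Here $m_{\beta\beta}=|\sum U_{ei}^2m_i|$ and $m_\beta^2=\sum|U_{ei}|^2m_i^2$ define the effective masses of double and single beta decay.

The errors at finite $s$ can be bounded. For $\xi\equiv4m_h^2/s\le1$,

$$
1-\beta_{ij}\le1-\beta_{ij}^2\le\frac{2\sigma}{s}\le\xi,\qquad
\sigma-\beta_{ij}\Big(\sigma-\frac{\Delta^2}{s}\Big)\le\frac{\sigma(2\sigma+|\Delta|)}{s}\le\sigma\xi .
$$

In addition $m_im_j\le\sigma/2$ and $sB'=X'\ge0$. It follows that

$$
0\le X_\infty-X\le\xi X_\infty,\qquad |Y_\infty-Y|\le\tfrac12\xi X_\infty,\qquad 0\le\tfrac14-B\le\frac{\xi X_\infty}{s}. \tag{15}
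$$

The plateau of $B$ thus calibrates $\Gamma_0$ from the same data. Neither $\chi$ nor the coherence has to be calculated.

The null test also has a form that is exact for a finite target. For a stationary envelope $\rho(\vec x)$ with Fourier transform $\tilde\rho$, the measured tensor is proportional to the convolution of $W^{ab}$ with $|\tilde\rho|^2$ in $\vec P$.

Define $\Psi(s)$ by $\Psi''=B/4$, with $\Psi=0$ for $s\le0$. With $\partial_a=\partial/\partial P^a$,

$$
\partial_a\partial_b\Psi=BP^aP^b-2\Psi'\delta^{ab},\qquad (\partial_E^2-\nabla^2)\Psi=sB+8\Psi'.
$$

Eq.(7) then gives

$$
W^{ab}=\partial_a\partial_b\Psi+\delta^{ab}\left[\tfrac12(\partial_E^2-\nabla^2)\Psi-Y\right].
$$

Detect the photon along the third axis, and scan $(E,\vec P)$ by varying $\omega$ and $\vec K$ at fixed envelope. The sum and difference of the two polarized rates measure $J_\pm=W^{11}\pm W^{22}$, which are

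$$
J_+=(\partial_E^2-\partial_3^2)\Psi-2Y,\qquad J_-=(\partial_1^2-\partial_2^2)\Psi .
$$

Eliminating $\Psi$ gives, in the sense of distributions,

$$
(\partial_E^2-\partial_3^2)J_--(\partial_1^2-\partial_2^2)J_+=2(\partial_1^2-\partial_2^2)Y. \tag{16}
$$

Constant-coefficient derivatives commute with convolution. The measured left side therefore vanishes for Dirac neutrinos, for any size and shape of the envelope.

For Majorana neutrinos with $E>2m_h$ it does not vanish. Indeed, $Y$ has compact support in $\vec P$, so the Fourier transform of the right side is a nonzero entire function. Convolution multiplies this function by the autocorrelation of $\rho$, which is nonzero near the origin. This version of the test requires the relative variation of $\Gamma_0$ with $\omega$.

## 4 Amplified QED backgrounds in crystals

Site symmetry cannot forbid McQ4 while allowing the signal. The antisymmetric product of two electric dipoles, or of two magnetic dipoles, is an axial vector. It therefore transforms like the spin under every point group. We use another difference between signal and background: the crystal slows light, but not neutrinos.

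Consider a process with $N$ undetected quanta of momenta $\vec k_r=k_r\hat k_r$. In the large-target limit used in [6], its rate is

$$
R=\int d\mu\;F\;\delta^4(Q-\Pi),\qquad d\mu=\prod_rdk_r\,d\Omega_r, \tag{17}
$$

where $Q=(E,\vec P)$ and $\Pi=\big(\sum_r\omega_r(k_r),\sum_r\vec k_r\big)$. The weight $F$ contains the squared amplitude, summed over undetected polarizations, and the factors $k_r^2$. We make two assumptions.

**(a)** Each $\omega_r(k)$ is real-analytic for $k\ge0$, has $\omega_r'>0$ for $k>0$, and eventually exceeds $E$. For a common $n_*>1$ it obeys $\omega_r(k)\le\omega_r(0)+k/n_*$.

**(b)** $F$ is real-analytic in $k_r\ge0$, in $\hat k_r$, and in the angles of the detected photon.

Assumption (a) covers photons in a transparent dispersive host and the acoustic phonons of [6]. Assumption (b) covers multipole vertices, crystal field insertions and energy denominators with nonzero widths, since polarization sums are polynomials in $\hat k_r$. No coupling is assumed small.

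Define

$$
P_*=n_*\Big(E-\sum_r\omega_r(0)\Big),\qquad s_*=P_*^2-E^2 . \tag{18}
$$

We consider processes with $P_*>E$. For photons and acoustic phonons with $\omega_r(0)=0$, this holds for every $N$, and $s_*=(n_*^2-1)E^2$.

Suppose $|\vec P|<P_*$. At every point of the shell $\Pi=Q$, two nonzero momenta must have different directions. Otherwise $|\vec P|=\sum k_r\ge P_*$ by (a). In particular the shell is empty for $N=1$, so **McQ3 is absent from the whole signal region for every trigger direction**.

For $N\ge2$, these two quanta have different group velocities $\vec v_r=\omega_r'\hat k_r$. Singularities are expected only when group velocities coincide, as in Van Hove's argument [15]. We prove their absence, including at the soft boundaries $k_r=0$, by the standard flow construction for a proper submersion.

Introduce the vector fields $T_{ra}=k_r\,\partial/\partial k_r^a$. In polar coordinates, $T_{ra}$ is $\hat k_r^a\,k_r\partial/\partial k_r$ plus an angular derivative. It is analytic up to $k_r=0$ and tangent to that boundary. Moreover

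$$
T_{ra}\Pi=k_r\,(v_r^a,\ \vec e_a),
$$

where $\vec e_a$ is a Cartesian unit vector.

These four-vectors span $\mathbb R^4$. A covector $(\lambda_0,\vec\lambda)$ annihilating them would satisfy $\vec\lambda=-\lambda_0\vec v_r$ for two different velocities, and so would vanish. The matrix

$$
M=\sum_{ra}(T_{ra}\Pi)(T_{ra}\Pi)^T
$$

is therefore invertible near the shell. By (a) the shell is compact, and all nearby shells lie in this neighborhood.

For a small four-vector $\eta$, define

$$
Z_\eta=\sum_{ra}\left[(T_{ra}\Pi)^TM^{-1}\eta\right]T_{ra},\qquad\text{so that}\qquad Z_\eta\Pi=\eta .
$$

Let $f_\eta$ be its flow for unit time. This flow preserves $k_r\ge0$ and is analytic in $\eta$ and in the starting point. It maps the shell $Q$ onto the shell $Q+\eta$. A change of variables gives

$$
R(Q+\eta)=\int d\mu\;\delta^4(Q-\Pi)\,(F\circ f_\eta)\,{\rm Jac}(f_\eta). \tag{19}
$$

The right side integrates an analytic function against a fixed finite measure on a compact set. Hence $R$ is analytic in $Q$ and in the detected angles.

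Azimuthal averaging and eqs.(1), (6), (7) preserve analyticity. We conclude that, **for any finite set of such processes, the backgrounds $X_{\rm bg}$ and $Y_{\rm bg}$ are real-analytic throughout $s>-s_*$**, with $s_*$ the smallest value in the set. Unamplified emission has no momentum constraint, and is analytic in the angles directly by (b).

The signal vanishes in the band $-s_*<s<0$. The background in the signal region is therefore the unique analytic continuation of what is measured in that band. No background of this class can make one neutrino spectrum imitate another. With the vacuum kinematics of [6], $s_*=0$ and the band does not exist.

We now give two explicit filters. Write $Y_{\rm tot}=Y+Y_{\rm bg}$, and choose $s>0$ and an integer $D\ge0$ with $Ds<s_*$. The mean value theorem for finite differences gives

$$
\sum_{j=0}^{D+1}(-1)^j\binom{D+1}{j}Y_{\rm tot}(s-js)=Y(s)+s^{D+1}Y_{\rm bg}^{(D+1)}(\bar s) \tag{20}
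$$

for some $\bar s\in(-Ds,s)$, because only the term $j=0$ contains signal. The same formula holds for $X$.

The remainder is exactly zero in an important case. Take photon processes with constant $n_r$ and local vertices, meaning that the energy denominators are expanded to a finite order. Let the invariant squared amplitude have total degree $d$ in the extra photon momenta and in the detected photon's direction and polarization.

The vectors $q_r=(n_r\omega_r,\vec k_r)$ are null, and their sum is $\tilde Q=(n_rE,\vec P)$. The phase space integral of a product of $l$ such vectors is a Lorentz tensor, homogeneous of degree $2N-4+l$ in $\tilde Q$. It is therefore a sum of terms with $j$ metric tensors, $l-2j$ vectors $\tilde Q$, and a factor $(\tilde Q^2)^{N-2+j}$. For $N\ge2$ this is a polynomial.

The rate is consequently a trigonometric polynomial in $\theta$ of degree at most $2N-4+d$. It is invariant under $(\theta,\varphi)\to(-\theta,\varphi+\pi)$, so its azimuthal average is a polynomial in $\cos\theta$. The two polarization averages agree at $\theta=0,\pi$, so their difference is divisible by $\sin^2\theta$.

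Thus $X_{\rm bg}$ and $Y_{\rm bg}$ are polynomials in $s$, and eq.(20) cancels them identically when

$$
D\ge2N-4+d. \tag{21}
$$

For McQ4 with dipole vertices and constant denominators, $D=6$ suffices.

The second filter needs only (a) and (b). Put $s=s_c+s_w\cos\psi$, with $-s_*<s_c-s_w<0$ and $s_c+s_w>4m_h^2$. Define

$$
Y_\ell=\int_0^\pi Y_{\rm tot}\cos\ell\psi\;d\psi,
$$

and define $X_\ell$ likewise. The background is even, periodic and analytic in $\psi$. Shifting the contour shows that its contribution is $O(e^{-\kappa\ell})$ for some $\kappa>0$.

The signal instead has a square-root singularity at each threshold angle $\psi_{ij}$ with $m_im_j>0$. There

$$
\beta_{ij}\simeq\frac{2\sqrt{m_im_j\,s_w\sin\psi_{ij}}}{s_{ij}}\,(\psi_{ij}-\psi)^{1/2},\qquad \sigma-\frac{\Delta^2}{s_{ij}}=2m_im_j .
$$

Subtract these leading terms with smooth cutoffs. The rest has an integrable second derivative and contributes $O(\ell^{-2})$. The leading terms follow from the Abel-regularized integral $\int_0^\infty t^{1/2}e^{-i\ell t}dt=\frac{\sqrt\pi}{2}\ell^{-3/2}e^{-3\pi i/4}$. We obtain

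$$
\begin{pmatrix}X_\ell\\Y_\ell\end{pmatrix}
=\ell^{-3/2}\sum_{m_im_j>0}\begin{pmatrix}2|b_{ij}|^2\\ \delta_M\Re(b_{ij}^2)\end{pmatrix}c_{ij}\cos\Big(\ell\psi_{ij}-\frac{3\pi}4\Big)+O(\ell^{-2}), \tag{22}
$$

with $c_{ij}=\sqrt{\pi s_w\sin\psi_{ij}}\,(m_im_j)^{3/2}/s_{ij}$.

Cosines of different frequency are orthogonal on average. For $0<\psi<\pi$, therefore,

$$
\lim_{L\to\infty}\frac2L\sum_{\ell=1}^L\ell^{3/2}\cos\Big(\ell\psi-\frac{3\pi}4\Big)\begin{pmatrix}X_\ell\\Y_\ell\end{pmatrix}
=\sum_{\psi_{ij}=\psi}c_{ij}\begin{pmatrix}2|b_{ij}|^2\\ \delta_M\Re(b_{ij}^2)\end{pmatrix}. \tag{23}
$$

The left side is built from total rates, and the right side contains no background. The values of $\psi$ at which it is nonzero give the masses. At a nondegenerate threshold, the ratio of the lower to the upper component is $\frac12\delta_M\cos(2\arg b_{ij})$. This gives the mass type for $i=j$ and measures the Majorana phases for $i\ne j$.

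## 5 Photon angular distribution in Sm$^{2+}$ doped crystals

The path of [6] emits the pair in $^7$F$_4$(T$_{2g}$) $\to{}^7$F$_0$(A$_{1g}$). Since the spin belongs to T$_{1g}$, that matrix element vanishes. The spatial phase only multiplies each ion's amplitude and cannot change this. The later work [7] does impose $|\Delta J|\le1$ at the weak vertex.

We keep the ion and the host, and use the levels [16]

$$
|p\rangle={}^5{\rm D}_0\,({\rm A}_{1g},\ 1.812\ {\rm eV}),\qquad
|q\rangle={}^7{\rm F}_1\,({\rm T}_{1g},\ 33\ {\rm meV}),\qquad
|g\rangle={}^7{\rm F}_0\,({\rm A}_{1g}).
$$

Here $|q\rangle$ is the lowest virtual state in eq.(3).

In $LS$ coupling, $S_z|^7{\rm F}_0\rangle$ is a $J=1$ state of squared norm $S(S+1)/3=4$. The weak matrix element therefore has magnitude 2. The photon vertex is that of the observed $^5$D$_0\to{}^7$F$_1$ line near 697 nm. Hence $\chi$ has a pole with nonzero residue, and can vanish only at isolated energies.

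As an example take $\omega=1.165$ eV, so that $E=0.647$ eV lies above all $^7$F$_J$ levels. With a constant $n_r=1.43$, we have $k=1.666$ eV. Two-photon excitation with crossed beams can imprint $K=k$, giving $s=E^2-4k^2\sin^2(\theta/2)$.

| Feature | $s$ (eV$^2$) | Internal angle $\theta$ |
|---|---|---|
| Point used for the sum rules | $0.04$ | $21.3^\circ$ |
| Highest threshold, for $m_h=50$ meV | $0.01$ | $22.1^\circ$ |
| Start of the signal-free band | $0$ | $22.4^\circ$ |
| Last point of eq.(20), for $D=6$ | $-0.24$ | $28.2^\circ$ |
| McQ3 ring and end of the band | $-0.44$ | $32.2^\circ$ |

All six thresholds lie within $0.3^\circ$, but eq.(14) needs only the integral of $B$ across them. The signal-free band is about $10^\circ$ wide.

For normal ordering, take $|U_{e2}|^2=0.30$, $|U_{e3}|^2=0.022$, $\delta m_{21}^2=75$ meV$^2$ and $\delta m_{31}^2=2500$ meV$^2$ [1]. For Majorana neutrinos, eq.(14) becomes

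$$
Y_\infty=m_{\beta\beta}^2+566\ {\rm meV}^2-\tfrac14m_1^2 . \tag{24}
$$

This is positive for all phases when $m_1<47$ meV. It stays nonzero as $m_1\to0$, and also when $m_{\beta\beta}=0$, where light neutrino exchange gives no neutrinoless double beta decay.

For $m_1\le10$ meV and $s=0.04$ eV$^2$, eq.(15) bounds the finite-$s$ error by 187 meV$^2$. Hence $Y>350$ meV$^2$, while $A\le s/4=10^4$ meV$^2$. The Dirac relation is then violated by at least 3.5% of the neutrino rate $I_\perp$, whatever the Majorana phases.

Real SrF$_2$ has a lattice resonance. In the one-oscillator model, light above the resonance belongs to the upper polariton branch, for which

$$
k^2=n_*^2\omega^2\frac{\omega^2-\omega_L^2}{\omega^2-\omega_T^2}\ge n_*^2(\omega-\omega_L)^2 ,
$$

with $n_*\simeq1.43$ and $\omega_L\simeq0.05$ eV. This branch satisfies (a). In our example, eq.(18) gives $P_*>E$ for up to three such quanta and any number of acoustic phonons, although the guaranteed band is narrower. Lower-branch polaritons, optical phonons and zone-boundary effects are outside our proof.

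We finally evaluate the absolute rate. For $n=10^{20}$ cm$^{-3}$, $V=1$ cm$^3$ and $|\rho|=1/2$, eq.(5) gives

$$
\Gamma_0\simeq2\times10^{-27}\,|\chi\cdot{\rm eV}|^2\ {\rm sec}^{-1}{\rm eV}^{-3}.
$$

Spontaneous emission at this level is unobservable. We do not reproduce the much larger rate of [6], whose Raman factor assigns more than $10^{43}$ events per lifetime to $10^{13}$ excited ions. Stimulating the detected mode with a laser multiplies signal and background by a common factor, and leaves all our relations intact.

## 6 Summary and prospects

Resolving the photon polarization and including refraction in the host lead to the following results.

(1) The combination $Y$ of polarized rates vanishes identically if and only if neutrinos are Dirac particles. The test involves no masses, mixing parameters or absolute rate, and eq.(16) extends it exactly to finite targets.

(2) The sum rules (14) determine $\sum m_i^2$ and, for Majorana neutrinos, $m_{\beta\beta}^2-m_\beta^2+\frac14\sum m_i^2$. Their errors are bounded by eq.(15), and no threshold has to be resolved.

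(3) In a transparent host satisfying (a) and (b), McQ3 never enters the signal region. Backgrounds with any number of extra photons and acoustic phonons drop out of eq.(23). For constant index and local vertices, the finite formula (20) cancels photon backgrounds exactly.

These results concern expectation values and do not establish a feasible experiment. The filters leave the shot noise of the background and amplify it at high order. With background ratios like that found in [7], they must be combined with physical suppression or with a veto on the extra photons. Refraction helps a veto: for McQ4 in the signal region, $n_r|\omega_1-\omega_2|<E$, so each extra photon carries at least about 0.1 eV in our example. An analytic veto efficiency preserves assumption (b).

Three problems remain: a large increase of the rate, the leakage of the McQ3 ring caused by finite size and crystal defects, and the treatment of the full phonon spectrum. The polynomial angular law of Section 4 can be tested beforehand with QED processes alone.
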